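\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathscr C}
\newcommand{\VV}{\mathscr V}
\newcommand{\OO}{\mathscr O}
\newcommand{\EE}{\mathscr E}
\newcommand{\FF}{\mathscr F}
\newcommand{\II}{\mathscr I}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{A numerical proof of the boundedness of slc surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

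\begin{document}
\maketitle

This note gives a short proof of Alexeev's boundedness theorem for stable surfaces,
valid uniformly over all algebraically closed fields. Most of it consists of computing
intersection numbers on smooth surfaces.

By an \emph{slc model} we mean a two dimensional projective semi-log canonical pair
$(X,B)$ with $K_X+B$ ample. Its \emph{volume} is $(K_X+B)^2$.

\begin{Theorem}[Alexeev]\label{t-main}
  Given $v>0$ and a DCC set $\CC\subset[0,1]\cap\Q$, one can find a positive integer
  $r=r(v,\CC)$ with the following property. If $(X,B)$ is an slc model of volume $v$
  over an algebraically closed field of any characteristic, and the coefficients of
  $B$ lie in $\CC$, then $r(K_X+B)$ is a very ample Cartier divisor.
\end{Theorem}

\begin{remark}
  The theorem is due to Alexeev \cite{Ale94}; see also \cite{AM04}, and \cite{HMX18}
  for all dimensions in characteristic zero. The field independent form is the main
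  result of Hacon and Kov\'acs \cite{HK19}. Their proof uses Alexeev's bound on the
  Picard number of $\varepsilon$-log canonical surfaces with $-(K+B)$ nef, effective
  Matsusaka theorems in characteristic $p$, ultraproducts, the reduction of b-divisors
  from \cite[\S5]{HMX13} and, at the last step, Alexeev's theorem over a fixed field.

  We keep Alexeev's plan, which is to find a bounded birational model and then compare
  the pairs lying over it. However, we use none of the tools just listed, and we need
  neither abundance nor the minimal model program for singular surfaces. There are
  three simplifications.
  \begin{enumerate}
  \item One application of the Hodge index theorem (Lemma~\ref{l-degree}) replaces the
    theory of log del Pezzo surfaces.
  \item We bound only the intersection numbers of the birational model. No family of
    surfaces is ever constructed, so the base field plays no role.
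  \item The comparison follows from the concavity of log discrepancies and Ramsey's
    theorem, without limits of b-divisors.
  \end{enumerate}
  We also carry out in full the passage from the normalization back to $X$, including
  inseparable nodes in characteristic $2$. The resulting $r$ is not effective. Ideas
  taken from elsewhere are credited where they occur.
\end{remark}

Along the way we reprove another theorem of \cite{Ale94}, again in the field
independent form of \cite{HK19}.

\begin{Theorem}\label{t-dcc}
  Let $\CC\subset[0,1]\cap\Q$ be a DCC set. The volumes of all slc models with
  coefficients in $\CC$, over all algebraically closed fields, form a DCC set.
\end{Theorem}

\section{Preliminaries}

\subsection{Definitions}
Our terminology is that of \cite{Kol13}. A set of real numbers is \emph{DCC} if it
contains no infinite strictly decreasing sequence. If $T\subset\R_{\geq0}$ is DCC, then
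so is the set $T_+$ of finite sums of its elements, including the empty sum. We always
assume, as we may, that $0,1\in\CC$.

An \emph{lc model} is an slc model $(X,B)$ with $X$ normal and irreducible. For a prime
divisor $E$ over $X$, let $A(E)\geq0$ be its log discrepancy. For a smooth projective
surface $S$ birational to $X$, put
\[
  B_S=\sum_{E\subset S}(1-A(E))E,\qquad P_S=K_S+B_S .
\]
If $S$ dominates $X$, then $P_S$ is the pullback of $K_X+B$. In general it is the
pushforward of such a pullback, so it is always nef. The \emph{denominator} of $(X,B)$
is the least integer $m>0$ such that $mA(E)\in\Z$ for all $E$.

We denote the minimal resolution by $f:Y\to X$ and write $P=P_Y$. Recall that $K_Y$ is
$f$-nef and $B_Y\geq0$. Unless we say otherwise, a \emph{curve} on a smooth surface is
reduced and irreducible, so that $K\cdot C+C^2\geq-2$.

\subsection{Upward closed sets}
For $\N^n$ the next lemma is Maclagan's theorem on monomial ideals \cite{Mac01}. The
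coloring of triples is a standard device from the theory of better-quasi-orders
\cite{NW65}.

\begin{lemma}\label{l-ramsey}
  Let $\Omega$ be a subset of a finite product of DCC sets, ordered coordinatewise. If
  $U_1,U_2,\dots$ are upward closed subsets of $\Omega$, then $U_j\subseteq U_i$ for
  some $i<j$.
\end{lemma}

\begin{proof}
  Otherwise choose $x_{ij}\in U_j\setminus U_i$ for all $i<j$. If $i<j<l$, then
  $x_{ij}\in U_j$ and $x_{jl}\notin U_j$, so some coordinate of $x_{jl}$ is strictly
  smaller than the same coordinate of $x_{ij}$. Color $\{i,j,l\}$ by such a coordinate.
  By Ramsey's theorem there is an infinite set $i_1<i_2<\cdots$ all of whose triples
  have the same color. That coordinate strictly decreases along
  $x_{i_1i_2},x_{i_2i_3},\dots$, which is impossible.
\end{proof}

\subsection{Linear systems}
The two lemmas below follow the method of Matsusaka--Mumford \cite{MM64} and Koll\'ar
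\cite{Kol85}. The use of duality on nonreduced curves is taken from \cite{CFHR99}.

\begin{lemma}\label{l-h0}
  Let $L$ be a nef $\Q$-divisor on a smooth projective surface. Assume that $L^2\geq1$
  and that $L\cdot C\geq1$ for every curve with $C^2\geq0$. If $G$ is a divisor with
  $L\cdot G\leq d$, then $h^0(G)\leq d^2+2$.
\end{lemma}

By the Hodge index theorem, any nef and big integral divisor $L$ satisfies the
assumptions.

\begin{proof}
  We may assume that $h^0(G)\geq2$ and that $|G|$ has no fixed part. The image $S'$ of
  the map given by $|G|$ is nondegenerate, so $h^0(G)\leq\deg S'+2$. If $S'$ is a
  surface, then $\deg S'\leq G^2\leq(L\cdot G)^2/L^2\leq d^2$. If $S'$ is a curve, then
  a general member of $|G|$ contains $\deg S'$ distinct curves which move in a pencil.
  Hence $1\leq\deg S'\leq L\cdot G\leq d$.
\end{proof}

\begin{lemma}\label{l-va}
  Let $H$ be an ample Cartier divisor on a projective scheme $X$ of pure dimension two.
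  Assume that every subscheme $\xi\subset X$ of length two lies on an effective Cartier
  divisor $C\in|H|$. Put
  \[
    g=h^1(\OO_X)+h^2(\OO_X(-H)),\qquad \ell=h^1(\OO_X((2g+2)H)).
  \]
  Then $nH$ is very ample for some $0<n\leq2g+3+\ell$.
\end{lemma}

\begin{proof}
  Take $\xi\subset C$, and let $\II$ be either $\OO_C$ or the ideal of $\xi$ in $C$. We
  have $h^1(\OO_C)\leq g$, and so $h^1(\II)\leq g+2$. Suppose that $n>0$ and
  $H^1(\II(nH))\neq0$. By duality there is a nonzero map $\II(nH)\to\omega_C$. Its
  image $\FF$ has one dimensional support, since $\omega_C$ has no nonzero subsheaf of
  finite length. Moreover $\FF(-nH)$ is a quotient of $\II$. Therefore
  \[
    n\leq\chi(\FF)-\chi(\FF(-nH))\leq h^0(\omega_C)+h^1(\II)\leq2g+2 .
  \]
  So for $n\geq2g+3$ the map $H^0(\OO_C(nH))\to H^0(\OO_\xi(nH))$ is onto, and
  \[
    H^0(\OO_X(nH))\to H^0(\OO_C(nH))\to H^1(\OO_X((n-1)H))\to H^1(\OO_X(nH))\to0
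  \]
  is exact. The dimension $h^1(\OO_X(nH))$ can drop at most $\ell$ times, so the two
  $H^1$ terms have equal dimension for some $n$ with $2g+3\leq n\leq2g+3+\ell$. This
  $n$ does not depend on $\xi$. For it the first map is onto, so $|nH|$ separates every
  $\xi$.
\end{proof}

\subsection{The Cartier index}\label{ss-index}
Let $(X,B)$ be an slc model with normalization $\pi:\bar X\to X$ and conductors
$D\subset X$ and $\bar D\subset\bar X$. Write $\pi^*(K_X+B)=K_{\bar X}+\Delta$, so that
$\Delta$ is the sum of $\bar D$ and the transform of $B$. Let $\Gamma$ be the
normalization of $\bar D$, with its map $\nu:\Gamma\to X$. We recall three local facts,
valid in every characteristic.

\begin{enumerate}
\item[(a)] (\cite[\S5.1]{Kol13}, \cite[\S3]{Pos21}.) Let $\eta$ be a generic point of
  $D$. Over $\eta$ the map $\Gamma\to D$ has degree two, and $\OO_{X,\eta}$ consists of
  the elements of $(\pi_*\OO_{\bar X})_\eta$ whose restriction to $\Gamma$ lies in
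  $k(\eta)$. The sheaf $\omega_X$ is invertible at $\eta$ and pulls back to
  $\omega_{\bar X}(\bar D)$. If the double cover is separable, its involution changes
  the sign of the residue on $\Gamma$ of a local generator of $\omega_X$.
\item[(b)] (\cite[\S4.1]{Kol13}.) There is a $\Q$-divisor $\Diff\geq0$ on $\Gamma$ such
  that, whenever $m(K_{\bar X}+\Delta)$ is Cartier, the residue map is an isomorphism
  $\OO_{\bar X}(m(K_{\bar X}+\Delta))|_\Gamma\simeq\omega_\Gamma^{m}(m\Diff)$.
\item[(c)] (\cite[2.31, \S3.3]{Kol13}, \cite[4.15]{KM98}.) Every singular point of
  $\bar D$ is an ordinary node. Over such a point, the crepant boundary on the minimal
  resolution of $\bar X$ is a reduced normal crossing chain. It consists of the two
  branches of $\bar D$, joined by a possibly empty chain of smooth rational curves.
\end{enumerate}

Let $\tau$ be the involution of $\Gamma$ which is the covering involution on the
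components separable over $D$, and the identity on the others. The latter occur only in
characteristic $2$, and for them $k(\eta)$ is the subfield of squares, that is, the
kernel of $d$. On the separable components put $\EE=\OO_\Gamma$ and
$\partial h=h-\tau^*h$. On the inseparable ones put $\EE=\omega_\Gamma$ and
$\partial h=dh$. Since $X$ is $S_2$, (a) gives an exact sequence of $\OO_X$-modules
\begin{equation}\label{e-glue}
  0\to\OO_X\to\pi_*\OO_{\bar X}\xrightarrow{\ \partial\ }\nu_*\EE .
\end{equation}
Note that $\partial(h^2)=0$ whenever $h|_\Gamma$ is $\tau$-invariant. Also, by (a), a
local generator of an even Cartier multiple of $K_X+B$ has $\tau$-invariant residue. So
$\Diff$ is $\tau$-invariant.

The next lemma is a local instance of Koll\'ar's gluing method \cite[Ch.~5]{Kol13}.

\begin{lemma}\label{l-index}
  Let $m>0$ be an even integer divisible by the denominator of each connected component
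  of $(\bar X,\Delta)$. Then $4m(K_X+B)$ is Cartier.
\end{lemma}

\begin{proof}
  We first show that $m(K_X+B)$ is Cartier when $X$ is normal. Let $x\in X$. If $X$ is
  smooth or has a rational singularity at $x$, then every line bundle on $Y$ of degree
  zero on all curves over $x$ is trivial near $f^{-1}(x)$ \cite[12.1]{Lip69}. This
  applies to $mP$.

  Otherwise the fundamental cycle $G$ over $x$ has $p_a(G)\geq1$
  \cite[Theorem~3]{Art66}. Write $B_Y=B'+B''$, where $B'$ is the part lying over $x$.
  Then $G\geq B'$, and $-G$ is $f$-nef. In
  \[
    0\leq(K_Y+G)\cdot G=(G-B')\cdot G-B''\cdot G
  \]
  both terms on the right are therefore zero. So $B''$ misses $f^{-1}(x)$, and
  $(G-B')^2=(G-B')\cdot K_Y\geq0$, which forces $G=B'$. Thus $G$ is reduced and
  connected, and $\omega_G$ has degree zero on every component. A nonzero section of
  $\omega_G$, which exists as $p_a(G)\geq1$, then vanishes nowhere. It lifts to
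  $\omega_Y(G)$ near $f^{-1}(x)$, because $R^1f_*\omega_Y=0$ \cite[10.4]{Kol13}. Hence
  $K_X+B$ itself is Cartier at $x$.

  In general, we now know that $m(K_{\bar X}+\Delta)$ is Cartier, and it remains to
  treat points $x\in D$. We replace $X$ by an affine neighborhood of $x$, which we
  shrink freely. Choose a generator $\sigma$ of $\OO_{\bar X}(m(K_{\bar X}+\Delta))$
  and put $\alpha=\Res\sigma$. Let $T$ be the $\tau$-invariant set of points of
  $\nu^{-1}(x)$ at which $\Diff$ has coefficient $1$. For $\gamma\in T$, let
  $c(\gamma)\neq0$ be the coefficient of $(dz/z)^m$ in $\alpha$, where $z$ is any local
  parameter at $\gamma$.

  If $\gamma,\gamma'$ lie over the same node of $\bar D$ above $x$, then they belong to
  $T$ and $c(\gamma)=c(\gamma')$. Indeed, at each crossing of the chain in (c) the two
  iterated residues of $\sigma$ agree, since $m$ is even. On each rational curve of the
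  chain the residue of $\sigma$ is a constant multiple of $(dz/z)^m$, which has the
  same coefficient at $0$ and at $\infty$. So, after multiplying $\sigma$ by a unit, we
  may assume that $c=1$ on $T$.

  The unit $\tau^*\alpha/\alpha$ on $\Gamma$ now equals $1$ on $T$. It therefore
  descends to the nodal curve $\bar D$, and lifts to a unit $u$ on $\bar X$. The
  residue of $u\sigma^2$ is $\alpha\cdot\tau^*\alpha$, which is $\tau$-invariant. At a
  generic point $\eta$ of $D$ write $u\sigma^2=h\theta^{2m}$, where $\theta$ generates
  $\omega_X$. Then $h$ is a unit with $h|_\Gamma$ invariant, so $h^2$ is a unit of
  $\OO_{X,\eta}$. Thus $(u\sigma^2)^2$ generates $\OO_X(4m(K_X+B))$ in codimension one,
  and hence everywhere, as $X$ is $S_2$.
\end{proof}

\section{Proofs of the theorems}

Fix $\CC$ and a number $V>0$. A quantity is \emph{bounded} if its absolute value is at
most a constant depending only on $\CC$ and $V$. In particular the constant does not
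depend on the field.

\subsection{Preliminary bounds}
In this subsection $(X,B)$ is an lc model with coefficients in $\CC$ and volume
$v\leq V$. Since $\CC_+$ is DCC and contains $3$, we can define
\[
  \delta=\min\{c-2\mid c\in\CC_+,\ c>2\}\in(0,1],\qquad
  \varepsilon=\frac{\delta}{2+\sqrt V}<1 .
\]

\begin{lemma}\label{l-degree}
  Let $\mu:Y\to Z$ be a birational morphism to a smooth projective surface. Every curve
  $C\subset Z$ with $C^2\geq0$ satisfies $P_Z\cdot C\geq\varepsilon\sqrt v$.
\end{lemma}

\begin{proof}
  Let $F=\mu^*C$, a nef divisor, and write $P_Z\cdot C=P\cdot F=y\sqrt v$. As $P$ is
  big, $y>0$. We may assume that $y<1$. Then $F^2=0$ by the Hodge index theorem.

  Let $N=\sum A(E)E$, summed over the $f$-exceptional curves with $E\cdot F>0$. Every
  curve which has positive intersection with $F$ has its coefficient in $B_Y+N$ in
  $\CC$. Also $K_Y\cdot F=2p_a(C)-2$. So the positive number $(P+N)\cdot F$ lies in
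  $\CC_+-2$, and
  \begin{equation}\label{e-delta}
    \delta\leq y\sqrt v+N\cdot F .
  \end{equation}
  For an $f$-exceptional curve $E$, the effectivity of $B_Y$ gives
  \[
    0=P\cdot E\geq(K_Y+E)\cdot E-A(E)E^2\geq-2-A(E)E^2 .
  \]
  Summing over the components of $N$, we get
  \[
    -N^2\leq\sum A(E)^2(-E^2)\leq2\sum A(E)\leq2N\cdot F .
  \]
  The intersection form is negative definite on $P^\perp$. This space contains $N$, and
  the projection of $F$ to it has square $-y^2$. By the Cauchy--Schwarz inequality,
  \[
    (N\cdot F)^2\leq y^2(-N^2)\leq2y^2\,N\cdot F .
  \]
  Hence $N\cdot F\leq2y^2\leq2y$, and \eqref{e-delta} gives $y\geq\varepsilon$.
\end{proof}

The \emph{numerical data} of a reduced divisor $\Sigma=\Sigma_1+\dots+\Sigma_n$ on a
smooth projective surface $Z$ are the integers $n$, $K_Z^2$, $K_Z\cdot\Sigma_a$ and
$\Sigma_a\cdot\Sigma_b$.

\begin{proposition}\label{p-model}
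  The numbers $h^1(\OO_Y)$ and $P\cdot B_Y$ are bounded. Moreover, there are a smooth
  projective surface $Z$ birational to $X$ and a reduced simple normal crossing divisor
  $\Sigma$ on $Z$ with bounded numerical data, such that $B_Z$ is supported on $\Sigma$
  and any two components of $\Sigma$ meet at most once.
\end{proposition}

\begin{proof}
  We have no lower bound for $v$ yet, so we rescale, as in the argument of Tsuji used
  in \cite{HMX13}. Put $s=\lceil3/(\varepsilon\sqrt v)\rceil$, $M=sP$ and $M_Z=sP_Z$.
  Then
  \[
    9\leq M^2\leq(3/\varepsilon+\sqrt V)^2,
  \]
  and $M_Z\cdot C\geq3$ in the situation of Lemma~\ref{l-degree}.

  \begin{claim}\label{c-mmp}
    For each integer $t\geq1$ there is a birational morphism $\mu:Y\to Z$ to a smooth
    projective surface such that $K_Z+tM_Z$ is nef and $K_Y+tM=\mu^*(K_Z+tM_Z)+R$,
    where $R$ is effective and $\mu$-exceptional.
  \end{claim}

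  \begin{proof}
    Contract $(-1)$-curves on which the pushforward of $K_Y+tM$ is negative, until none
    is left. Suppose that $K_Z+tM_Z$ is not nef on the resulting surface. As $M_Z$ is
    nef, Mori's cone theorem \cite[1.24]{KM98} gives a curve $C$ with
    $(K_Z+tM_Z)\cdot C<0$ and $-3\leq K_Z\cdot C<0$. It is not a $(-1)$-curve, so
    $C^2\geq0$. But then $M_Z\cdot C\geq3$, a contradiction.
  \end{proof}

  The case $t=1$ shows that $K_Y+M$ is pseudo-effective. In particular
  $P\cdot B_Y=P^2-P\cdot K_Y\leq2M^2$ is bounded.

  Now take $Z$ and $R$ for $t=2$, and put $L=K_Z+2M_Z$. The divisors $L$ and $M_Z$ are
  nef. The divisors
  \[
    L-M_Z=\mu_*(K_Y+M)\quad\text{and}\quad 3M-\mu^*L=(s-1)P+B_Y+R
  \]
  are pseudo-effective. It follows that
  \[
    9\leq M^2\leq M_Z^2\leq L\cdot M_Z\leq L^2\leq9M^2,
  \]
  and that $L\cdot C\geq3$ for every curve with $C^2\geq0$. Hence $K_Z^2$,
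  $L\cdot K_Z$ and $L\cdot B_Z$ are bounded, since $K_Z=L-2M_Z$ and $B_Z=M_Z/s-K_Z$.

  By Lemma~\ref{l-h0}, $h^0(K_Z)$ is bounded. In every characteristic we have Noether's
  formula $12\chi(\OO_Z)=K_Z^2+2-2b_1+b_2$, together with $b_1\leq2h^1(\OO_Z)$ and
  $\rho(Z)\leq b_2$ (see \cite[Ch.~5]{Bad01}). These give
  \[
    \rho(Z)+8h^1(\OO_Z)\leq10+12h^0(K_Z)-K_Z^2 .
  \]
  So $\rho(Z)$ and $h^1(\OO_Y)=h^1(\OO_Z)$ are bounded.

  \begin{claim}
    The reduced divisor $\Sigma=(B_Z)_{\rm red}$ has bounded numerical data.
  \end{claim}

  \begin{proof}
    Let $C$ be a component of $B_Z$, with coefficient $b$ and strict transform
    $E\subset Y$. There are three cases.
    \begin{itemize}
    \item If $E$ is not $f$-exceptional, then $b\geq\min(\CC\setminus\{0\})>0$.
    \item If $E$ is $f$-exceptional and $K_Y\cdot E\geq1$, then
      $K_Y\cdot E\leq b(-E^2)\leq b(K_Y\cdot E+2)$, so $b\geq1/3$.
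    \item If $E$ is $f$-exceptional and $K_Y\cdot E=0$, then
      $L\cdot C=-R\cdot E\leq0$, so $L\cdot C=0$.
    \end{itemize}
    As $L\cdot B_Z$ is bounded, so is $d=L\cdot\Sigma$. For each component $C$ we have
    $-2-C^2\leq K_Z\cdot C\leq L\cdot C\leq d$. By the Hodge index theorem, $C^2\leq
    d^2$, and $(C+C')^2\leq d^2$ for distinct components $C,C'$. This bounds all the
    intersection numbers.

    It remains to count the components. At most $d/3$ of them have $C^2\geq0$. Project
    the others orthogonally to $L^\perp$, which is a Euclidean space of dimension
    $\rho(Z)-1$ under minus the intersection form. The projections have squared length
    at most $2+d+d^2$. Their squared mutual distances are at least $-(C-C')^2\geq2$. A
    ball of bounded radius and dimension contains only a bounded number of such points.
  \end{proof}

  Finally we resolve $\Sigma$. Blowing up a point of multiplicity $e\geq2$ lowers the
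  arithmetic genus of the strict transform by $\binom e2$, and a reduced divisor with
  $n$ components has arithmetic genus at least $1-n$. So a bounded number of blow-ups,
  at points of bounded multiplicity, makes the strict transform smooth. The reduced
  total transform then has smooth components and bounded numerical data. Applying the
  same procedure to it, we obtain a simple normal crossing total transform. Blowing up
  each of its nodes once gives the required pair.
\end{proof}

\subsection{Proof of Theorem~\ref{t-dcc}}
The following statement controls volumes and denominators at once. As in \cite{Ale94}
and \cite[\S5]{HMX13}, only blow-ups of nodes of the boundary will matter.

\begin{proposition}\label{p-compare}
  Let $(X_i,B_i)$, $i=1,2,\dots$, be lc models with coefficients in $\CC$ and volumes
  $v_i\leq V$, over possibly different fields. Then there are $i<j$ such that either
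  $v_i<v_j$, or $v_i=v_j$ and the two models have the same denominator.
\end{proposition}

\begin{proof}
  First consider a single model $(X,B)$, with $(Z,\Sigma)$ as in
  Proposition~\ref{p-model}. Call $W\to Z$ a \emph{toric blow-up} if it is obtained by
  repeatedly blowing up nodes of the reduced total transform of $\Sigma$. Denote this
  transform on $W$ by $\Sigma_W$, and call its components \emph{toric divisors}. Then
  $K_W+\Sigma_W$ is the pullback of $K_Z+\Sigma$, and every non-toric divisor has log
  discrepancy at least $1$ with respect to $(Z,\Sigma)$.

  A toric divisor $E$ is determined by the vector
  $w=(\ord_E\Sigma_1,\dots,\ord_E\Sigma_n)\in\N^n$. We write $E=E_w$ and $A(w)=A(E_w)$.
  The set $\Lambda$ of these vectors consists of the basis vectors $e_a$ and the
  vectors $pe_a+qe_b$, where $p,q>0$ are coprime, $a\neq b$ and
  $\Sigma_a\cdot\Sigma_b=1$. On any toric blow-up,
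  \[
    P_W=K_W+\Sigma_W-\sum A(w)E_w .
  \]

  \begin{claim}\label{c-monotone}
    If $w,w'\in\Lambda$ and $w\leq w'$, then $A(w)\leq A(w')$.
  \end{claim}

  \begin{proof}
    We may assume that $w\neq w'$. Then both vectors lie in the quadrant spanned by
    $e_a,e_b$ for some node $\Sigma_a\cap\Sigma_b$. Choose $W$ containing $E_w$ and
    $E_{w'}$. Let $e_a=w_0,w_1,\dots,w_{l+1}=e_b$ correspond to the chain of curves
    joining $\Sigma_a$ to $\Sigma_b$ over this node. For $1\leq i\leq l$ we have
    $w_{i-1}+w_{i+1}=c_iw_i$, where $c_i=-E_{w_i}^2$, and
    \[
      0\leq P_W\cdot E_{w_i}=c_iA(w_i)-A(w_{i-1})-A(w_{i+1}).
    \]
    So the function $\psi$ on the quadrant which is linear on each cone
    $\langle w_i,w_{i+1}\rangle$ and has $\psi(w_i)=A(w_i)$ is concave. It is also
    homogeneous and nonnegative. Hence $\psi(w')\geq\psi(w)+\psi(w'-w)\geq\psi(w)$.
  \end{proof}

  Only finitely many toric divisors are divisors on $X$. Call $W$ \emph{large} if it
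  contains all of them.

  \begin{claim}\label{c-large}
    If $W$ is large, then $P_W^2$ is the volume of $(X,B)$, and the least common
    denominator of the coefficients of $B_W$ is the denominator of $(X,B)$. Moreover,
    $P_W\cdot E_w>0$ implies $1-A(w)\in\CC$.
  \end{claim}

  \begin{proof}
    Take a common resolution $\varphi:S\to X$, $\varphi':S\to W$, and write
    $\varphi'^*P_W=K_S+\Theta$. Since $P_S$ is nef, the $\varphi'$-exceptional divisor
    \[
      G=\varphi'^*P_W-P_S=\Theta-B_S
    \]
    is effective by the negativity lemma. Let $E$ be $\varphi'$-exceptional but not
    $\varphi$-exceptional. Its coefficient in $B_S$ is nonnegative. Its coefficient in
    $\Theta$ is nonpositive, because $E$ is not toric and $B_W\leq\Sigma_W$. So $E$ is
    not a component of $G$. Thus $G$ is exceptional for both maps, which gives $G^2=0$
    and hence $G=0$. We have shown that $\varphi'^*P_W=\varphi^*(K_X+B)$, and the first
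    two assertions follow. If $P_W\cdot E_w>0$, then $E_w$ is a divisor on $X$, and
    $1-A(w)$ is its coefficient in $B$.
  \end{proof}

  We return to the sequence. After passing to a subsequence, all $(Z_i,\Sigma^i)$ have
  the same numerical data, and so the same set $\Lambda$. Let $A_i$ be the log
  discrepancy function of $(X_i,B_i)$. By Claim~\ref{c-monotone}, the sets
  \[
    U_i=\{(w,c)\in\Lambda\times\CC\mid A_i(w)+c\geq1\}
  \]
  are upward closed in $\Lambda\times\CC\subset\N^n\times\CC$. By Lemma~\ref{l-ramsey},
  $U_j\subseteq U_i$ for some $i<j$.

  Perform the same sequence of node blow-ups on $Z_i$ and $Z_j$, chosen so that both
  results $W_i$ and $W_j$ are large. The two boundaries again have the same numerical
  data. On $W=W_j$ consider
  \[
    Q=P_{W}=K_W+\Sigma_W-\sum A_j(w)E_w,\qquad Q'=K_W+\Sigma_W-\sum A_i(w)E_w .
  \]
  Then $Q$ is nef and $Q^2=v_j$. Computing on $W_i$, we see that $Q'^2=v_i$ and that
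  $Q'\cdot E_w\geq0$ for every component $E_w$ of $\Sigma_W$. Write $Q'-Q=G^+-G^-$,
  where $G^+$ and $G^-$ are effective, are supported on $\Sigma_W$, and have no common
  component.

  If $Q\cdot E_w>0$, then $(w,1-A_j(w))\in U_j\subseteq U_i$ by Claim~\ref{c-large}.
  This means that $A_i(w)\geq A_j(w)$, so $E_w$ is not a component of $G^+$. Therefore
  $Q\cdot G^+=0$, and
  \[
    0\leq Q'\cdot G^+=(G^+)^2-G^+\cdot G^-\leq(G^+)^2 .
  \]
  By the Hodge index theorem, $G^+=0$. Consequently
  \[
    v_j-v_i=Q\cdot G^-+Q'\cdot G^-,
  \]
  where both terms are nonnegative. If $v_i=v_j$, then both vanish, so
  $(G^-)^2=(Q-Q')\cdot G^-=0$, and the Hodge index theorem gives $G^-=0$. In that case
  $B_{W_i}$ and $B_{W_j}$ have the same coefficients, and the denominators agree by
  Claim~\ref{c-large}.
\end{proof}

Let $\VV$ be the set of volumes of lc models with coefficients in $\CC$. A strictly
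decreasing sequence in $\VV$ would contradict Proposition~\ref{p-compare}, with $V$
equal to its first term. So $\VV$ is DCC. For an slc model with coefficients in $\CC$,
the connected components of $(\bar X,\Delta)$ are lc models with coefficients in $\CC$,
and their volumes add up to $(K_X+B)^2$. Hence $(K_X+B)^2$ lies in the DCC set $\VV_+$.
\qed

\subsection{Proof of Theorem~\ref{t-main}}
Take $V=v$. Let $(X,B)$ be as in the theorem, with the notation of \S\ref{ss-index}, and
let $(X_j,\Delta_j)$ be the connected components of $(\bar X,\Delta)$. There are at most
$v/\min\VV$ of them. Their volumes belong to
\[
  \{u\in\VV\mid v-u\in\VV_+\}.
\]
This set satisfies both chain conditions, so it is finite. By
Proposition~\ref{p-compare}, only finitely many denominators occur for each fixed
volume. Thus Lemma~\ref{l-index} gives an integer $m$, depending only on $v$ and $\CC$,
such that
\[
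  H_0=4m(K_X+B)
\]
is an ample Cartier divisor. We also write $H_0$ for its pullbacks to $\bar X$ and
$\Gamma$. It remains to apply Lemma~\ref{l-va} to a multiple of $H_0$.

Let $Y$ be the minimal resolution of some $X_j$, and let $L=4mP$ be the pullback of
$H_0$ to $Y$. Then $L$ is integral, nef and big, and $L\cdot K_Y\leq L^2\leq16m^2v$. By
Riemann--Roch,
\begin{equation}\label{e-rr}
  \chi(\OO_Y(nL))\geq1-h^1(\OO_Y)+\tbinom n2\qquad\text{for all }n\geq0 .
\end{equation}
By Proposition~\ref{p-model}, $h^1(\OO_Y)$ and $b=H_0\cdot\bar D$ are bounded. The curve
$\Gamma$ has at most $b$ components, and by (b) the degree of $\EE$ on each of them is at
most that of $H_0$. Hence, for $n\geq0$,
\begin{equation}\label{e-gamma}
  h^0(\OO_\Gamma(nH_0))\leq(n+1)b,\qquad h^0(\EE(nH_0))\leq(n+2)b .
\end{equation}

\begin{claim}\label{c-divisor}
  There is an integer $n_0>0$, depending only on $v$ and $\CC$, such that every
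  subscheme $\xi\subset X$ of length two lies on an effective Cartier divisor in
  $|n_0H_0|$.
\end{claim}

\begin{proof}
  For $n\geq2$ we have $L\cdot(K_Y-nL)<0$, so $h^2(\OO_Y(nL))=0$. By \eqref{e-rr} and
  \eqref{e-gamma},
  \[
    h^0(\OO_{X_j}(nH_0-\bar D))\geq1-h^1(\OO_Y)+\tbinom n2-(n+1)b .
  \]
  Fix $n=n_0$ so that the right hand side is always at least $3$. The conductor ideal
  $\pi_*\OO_{\bar X}(-\bar D)$ is contained in $\OO_X$, so these sections, extended by
  zero, are sections of $\OO_X(n_0H_0)$. For each $j$ choose a nonzero one which
  vanishes on $\xi$. Their sum vanishes on $\xi$, but on no component of the reduced
  scheme $X$.
\end{proof}

\begin{claim}\label{c-cohomology}
  For $n\geq0$, the numbers $h^1(\OO_X(nH_0))$ and $h^2(\OO_X(-nH_0))$ are bounded in
  terms of $n$, $v$ and $\CC$.
\end{claim}

\begin{proof}
  By \eqref{e-glue},
  \[
    h^1(\OO_X(nH_0))\leq h^0(\EE(nH_0))+\sum_jh^1(\OO_{X_j}(nH_0)).
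  \]
  The first term is bounded by \eqref{e-gamma}. For the others, the Leray spectral
  sequence gives
  \[
    h^1(\OO_{X_j}(nH_0))\leq h^1(\OO_Y(nL))=h^0(nL)+h^0(K_Y-nL)-\chi(\OO_Y(nL)),
  \]
  which is bounded by Lemma~\ref{l-h0} and \eqref{e-rr}.

  The quotient of $\OO_X$ by the conductor ideal is supported on $D$. So, using Serre
  duality,
  \[
    h^2(\OO_X(-nH_0))\leq h^2(\OO_{\bar X}(-\bar D-nH_0))
    =\sum_jh^0(\OO_{X_j}(K_{X_j}+\bar D+nH_0)).
  \]
  The $j$-th summand equals $h^0(G)$, where $G$ is the divisor on $Y$ obtained by adding
  a sufficiently large exceptional divisor to the strict transform of
  $K_{X_j}+\bar D+nH_0$. Since $L\cdot G\leq(n+1)L^2$, Lemma~\ref{l-h0} applies again.
\end{proof}

By Claim~\ref{c-divisor}, $H=n_0H_0$ satisfies the hypothesis of Lemma~\ref{l-va}. By
Claim~\ref{c-cohomology}, the number $g$ in that lemma is bounded, and then so is $\ell$.
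Thus $nH$ is very ample for some $0<n\leq n_1$, where $n_1$ depends only on $v$ and
$\CC$. The theorem holds with $r=4m\,n_0\,n_1!$. \qed

\end{document}
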